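\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\FL}{\mathrm{FL}_{ew}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lt}[2]{#1{:}#2}
\newcommand{\To}{\Rightarrow}
\newcommand{\termDef}[1]{\textbf{\textit{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the decidability of minimal modal many-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local consequence over Kripke models valued in arbitrary $\FL$-chains is decidable. This is the minimal modal logic over MTL or, equivalently, the modal logic of all left-continuous t-norms. Models are not assumed to be witnessed, the accessibility relation may be crisp or valued, and the result extends to every class of chains defined by finitely many structural clauses, with or without an involutive negation. We also prove that the minimal modal logic of all $\FL$-algebras is decidable. Both logics become undecidable over transitive frames, even if the algebras are required to be $3$-contractive. Over serial transitive frames they behave differently: the logic of all algebras is decidable, and that of all chains is not.
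\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of modal logic comes from the fact that it offers a form of quantification and yet remains decidable. \textit{Modal many-valued logics} keep Kripke frames, let formulas take values in a residuated lattice, and read $\Box$ and $\Diamond$ as the infimum and the supremum over the successors of a world. They go back to Fitting \cite{Fi} and H\'ajek \cite{Ha98}. The logics of arbitrary frames, called \textit{minimal}, have been studied over finite residuated lattices \cite{BEGR} and over the standard G\"odel, \L ukasiewicz and Product algebras \cite{CaRo,HaTe,VEG}.

What is known about their decidability was obtained one algebra at a time. The G\"odel case was settled in \cite{CMRR} with a semantics tailored to operations that depend only on the order. The \L ukasiewicz case rests on completeness with respect to \textit{witnessed} models, in which all infima and suprema are attained \cite{Ha05,Vi21}. The Product case uses a description of the ways in which an infimum can fail to be attained \cite{CEB,Vi23}. On the negative side, Vidal \cite{Vi21} proved that local consequence over transitive frames is undecidable for every class of weakly archimedean chains that is not $n$-contractive for any $n$. She obtained related results for global consequence in \cite{Vi22}. Work on fuzzy description logics, which are multi-modal logics with valued accessibility, has likewise concentrated on continuous t-norms and mostly on witnessed models \cite{St,Ha05,BDP}.

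These results do not reach the two logics at the base of the family. The semantics of \cite{Vi21} is defined for all $\FL$-algebras. The linearly ordered ones give the logic MTL of Esteva and Godo \cite{EsGo}, which the usual t-norm based logics extend. Propositional consequence is decidable for both classes, by the finite embeddability property \cite{BvA,CMM}. But finite algebras do not suffice once modalities are present: the formula
\[\Box\neg\neg p\to\neg\neg\Box p\]
holds in every witnessed model, and so in every model over a finite chain, while it fails over the standard G\"odel algebra. For all $\FL$-algebras and valued accessibility, the set of theorems can be decided inside contraction-free predicate logic \cite{Ko}. That argument covers neither premises nor chains. To our knowledge, no decision procedure was known even for the theorems of the minimal modal logic over MTL.

Our main contribution is the decidability of this logic, as a consequence relation (Theorem \ref{th:main}). The same proof applies to IMTL, SMTL, the $n$-contractive extensions of MTL and many other classes of chains, and to valued accessibility relations. A countermodel cannot be made finite, so we make it symmetric. We then show that, when its worlds are suitably arranged, the relevant inequalities between products of truth values all follow from those with a bounded number of factors. This finiteness statement, Lemma \ref{lem:bound}, is the heart of the paper.

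A second contribution is to determine the effect of dropping linearity and of adding transitivity. For local consequence we obtain the following picture.
\begin{center}
\begin{tabular}{l|ccc}
 & all frames & transitive & serial and transitive\\ \hline
all $\FL$-chains & decidable & undecidable & undecidable\\
all $\FL$-algebras & decidable & undecidable & decidable
\end{tabular}
\end{center}
The negative entries hold already for $3$-contractive algebras. So none of the three hypotheses in \cite{Vi21} (linearity, weak archimedeanicity and failure of contractivity) is necessary for undecidability.

Section \ref{sec:prel} fixes the definitions and explains how models are described by sets of sequents. Section \ref{sec:chains} proves the main theorem. Section \ref{sec:all} deals with arbitrary $\FL$-algebras, and Section \ref{sec:trans} contains the undecidability results.

\section{Preliminaries}\label{sec:prel}

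An \termDef{$\FL$-algebra} $\alg A=\langle A;\wedge,\vee,\cdot,\to,0,1\rangle$ is a bounded lattice with a commutative monoid operation whose unit is the top element $1$, and in which $ab\le c$ is equivalent to $a\le b\to c$ \cite{GJKO}. The product distributes over all existing joins. We put $\neg a=a\to0$ and $a\leftrightarrow b=(a\to b)(b\to a)$. The algebra is a \termDef{chain} if its order is linear, \termDef{involutive} if $\neg\neg a=a$ for all $a$, and \termDef{$n$-contractive} if $a^{n+1}=a^n$ for all $a$.

\begin{definition}
Take two disjoint sets of variables, called left and right. A \termDef{structural clause} is a universally quantified implication from a finite conjunction to a finite disjunction of inequalities $t\le z$, where $t$ is a possibly empty product of left variables and $z$ is a right variable or $0$. A \termDef{structural class} consists of all the chains, or of all the involutive chains, that satisfy a given finite set of structural clauses.
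\end{definition}

These clauses include the algebraic forms of the analytic hypersequent rules of \cite{CGT}. The empty set of clauses gives the MTL-chains and the IMTL-chains. The SMTL-chains are defined by ``$xx\le0$ implies $x\le0$'', and the $n$-contractive chains by ``$x^{n+1}\le z$ implies $x^n\le z$''. The weak nilpotent minimum chains are defined by ``$xy\le z$ implies $xy\le0$ or $x\le z$ or $y\le z$''.

\begin{definition}
An \termDef{$\alg A$-Kripke model} is a triple $\langle W,R,e\rangle$, where $W\neq\emptyset$, $R\subseteq W\times W$, and $e$ assigns an element of $A$ to each world and variable. The propositional connectives are computed world by world, and
\[e(w,\Box\psi)=\bigwedge_{Rwv}e(v,\psi),\qquad e(w,\Diamond\psi)=\bigvee_{Rwv}e(v,\psi)\]
if these exist. The model is \termDef{safe} if every formula has a value at every world. In a model with \termDef{valued accessibility} one has $R\colon W\times W\to A$, and the two values are $\bigwedge_v(R(w,v)\to e(v,\psi))$ and $\bigvee_vR(w,v)\,e(v,\psi)$.
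\end{definition}

Accessibility is crisp unless we say otherwise. A frame is \termDef{serial} if every world has a successor. For a finite set $\Gamma$, we say that $\varphi$ is a \termDef{local consequence} of $\Gamma$ in a class of safe models if $\varphi$ has value $1$ at every world, of any model in the class, at which all members of $\Gamma$ have value $1$.

Until the end of Section \ref{sec:all} we fix $\Gamma$ and $\varphi$. Let $\Sigma_0$ be the set of subformulas of $\Gamma\cup\{\varphi,0,\Box1\}$, let $\Sigma=\Sigma_0\cup\{\neg\psi:\psi\in\Sigma_0\}$, and let $d$ be the greatest modal depth in $\Sigma$. A \termDef{countermodel} is a model in which the formulas of $\Sigma$ have values everywhere, with a distinguished world where $\Gamma$ has value $1$ and $\varphi$ does not. Safety is not required here. The countermodels that we construct will be over complete algebras, and therefore safe.

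\subsection*{Sets of sequents}
Let $T$ be a countable tree with root $o$. We consider two situations.
\begin{itemize}
\item $T$ has height at most $d$, and $Rwv$ means that $v$ is a child of $w$. A \termDef{letter} is a pair $\lt w\psi$ with $w\in T$ and $\psi\in\Sigma$ such that the level of $w$ plus the modal depth of $\psi$ is at most $d$.
\item $Rwv$ means that $v$ is a proper descendant of $w$. Every pair $\lt w\psi$ with $w\in T$ and $\psi\in\Sigma$ is a letter.
\end{itemize}
We use $g,g'$ for letters and $x,y$ for finite multisets of letters, and a comma for multiset union. A \termDef{sequent} is an expression $x\To g$, and its length is the size of $x$. The following rules are conditions on a set $\cS$ of sequents. In them, each sequent stands for the statement that it belongs to $\cS$.
\begin{enumerate}
\item[(R1)] $g\To g$. If $x\To g$ then $x,y\To g$ (weakening). If $x\To g'$ and $y,g'\To g$ then $x,y\To g$ (cut).
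\item[(R2)] $\lt w0\To g$, and $\To\lt w1$.
\item[(R3)] $x,\lt w{\psi\cdot\chi}\To g$ iff $x,\lt w\psi,\lt w\chi\To g$.
\item[(R4)] $x\To\lt w{\psi\to\chi}$ iff $x,\lt w\psi\To\lt w\chi$.
\item[(R5)] $x\To\lt w{\psi\wedge\chi}$ iff $x\To\lt w\psi$ and $x\To\lt w\chi$. Also, $x,\lt w{\psi\vee\chi}\To g$ iff $x,\lt w\psi\To g$ and $x,\lt w\chi\To g$.
\item[(R6)] $\lt w{\Box\psi}\To\lt v\psi$ and $\lt v\psi\To\lt w{\Diamond\psi}$, whenever $Rwv$.
\item[(R7)] $\To\lt o\gamma$ for all $\gamma\in\Gamma$, and not $\To\lt o\varphi$.
\end{enumerate}
For a structural class $\cA$ we add the rules below. The first is a form of Avron's communication rule \cite{Av}.
\begin{enumerate}
\item[(C1)] If $x,y\To g$ and $x',y'\To g'$, then $x',y\To g$ or $x,y'\To g'$.
\item[(C2)] Each clause of $\cA$ holds when it is read as follows. Left variables range over multisets, with union as product, and right variables range over pairs $(y,g)$. The inequality $t\le(y,g)$ means $t,y\To g$, and $t\le0$ means $t\To\lt o0$.
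\item[(C3)] (Only in the involutive case.) If $x,\lt w{\neg\psi}\To\lt w0$ then $x\To\lt w\psi$, for $\psi\in\Sigma_0$.
\end{enumerate}

Suppose that $h$ maps $T$ into a countermodel, preserves $R$ and sends $o$ to the distinguished world. Give the letter $\lt w\psi$ the value $e(h(w),\psi)$. Call $x\To g$ \termDef{true under $h$} if the product of the values in $x$ is at most the value of $g$. The sequents true under $h$ satisfy (R1)--(R7). If the algebra is in $\cA$ they also satisfy (C1)--(C3); for (C2), interpret the pair $(y,g)$ as the residuum of the two values.

For a converse we need one infinitary condition.
\begin{enumerate}
\item[(Lim)] If $x\To\lt v\psi$ for all $v$ with $Rwv$, then $x\To\lt w{\Box\psi}$. If $x,\lt v\psi\To g$ for all $v$ with $Rwv$, then $x,\lt w{\Diamond\psi}\To g$.
\end{enumerate}
The construction in the next proof is the standard one of \cite{BvA,GaJi}.

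\begin{lemma}\label{lem:rep}
If some $\cS$ satisfies \textup{(R1)--(R7)} and \textup{(Lim)}, then there is a countermodel on $\langle T,R\rangle$ over a complete $\FL$-algebra. If $\cS$ also satisfies \textup{(C1)--(C3)}, this algebra belongs to $\cA$.
\end{lemma}
\begin{proof}
Call the sets $[y;g]=\{x:(x,y\To g)\in\cS\}$ \emph{basic}, and their intersections \emph{closed}. If $Y$ is closed then so is $\{x':(x',x)\in Y\}$, for every $x$. Hence the closed sets form a complete commutative residuated lattice $\alg A$. Its meet is intersection, $X\cdot Y$ is the closure of $\{(x,y):x\in X,y\in Y\}$, and $X\to Y=\{x':(x',x)\in Y\text{ for all }x\in X\}$. By weakening, the unit is the top element.

Let $|x|$ be the closure of $\{x\}$, so that $|x|\cdot|y|=|x,y|$. By (R1) we have $|g|=[\emptyset;g]$, and so $[y;g]=|y|\to|g|$. Put $e(w,p)=|\lt wp|$ when $\lt wp$ is a letter, and define $e$ arbitrarily otherwise. Then $e(w,\psi)=|\lt w\psi|$ for every letter, by induction on $\psi$. For $1,\wedge,\to,\Box$, the rules say that the two sides have the same elements. For $0,\cdot,\vee,\Diamond$, they say that the two sides are contained in the same basic sets. The modal cases use (R6), cut and (Lim). By (R7) we have a countermodel.

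Rule (C1) says that the basic sets are linearly ordered by inclusion, and then so are their intersections. Suppose that a clause of $\cA$ fails in $\alg A$. Each element of $\alg A$ is the join of the non-empty chain of elements $|x|$ below it, and the meet of the non-empty chain of basic sets above it. Since products distribute over joins, we can lower the left variables to elements $|x|$, and then raise the right variables to basic sets, so that the finitely many inequalities in the conclusion remain false. The premises remain true, which contradicts (C2).

Finally, under (C3) every $|g|$ is of the form $\neg X$. Elements of this form are closed under meets and under $Y\to(\cdot)$. So every element is of this form, and $\alg A$ is involutive.
\end{proof}

In each application we will replace (Lim) by a finitary rule. All rules can then be written as schemes of the form ``if these finitely many sequents are in $\cS$, then so is one of these finitely many others'', possibly with a side condition on the nodes.

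\begin{definition}
Suppose that $T$ carries a computable structure with a decidable first-order theory. A finite list of such schemes is \termDef{tame} if its side conditions are preserved when letters are deleted from the multiset variables, and its instances with multisets of any given size can be effectively described by first-order formulas. A set of sequents is \termDef{finitely presented} if it is the closure under weakening of a set of sequents of bounded length that is definable without parameters.
\end{definition}

\begin{lemma}\label{lem:semi}
For tame lists of rules, the following properties are semi-decidable: (i) no set of sequents satisfies the rules; (ii) some finitely presented set satisfies them.
\end{lemma}
\begin{proof}
The instances of the rules form an enumerable set of propositional clauses whose atoms are sequents. So (i) is semi-decidable by compactness.

For (ii) it is enough to decide whether a given presentation, with length bound $n$, defines a set $\cS$ satisfying the rules. Suppose that an instance with $k$ premises fails. Each premise is in $\cS$ on account of at most $n$ letters of its antecedent. We can therefore shrink each multiset variable to at most $kn$ letters and keep the premises in $\cS$. The side conditions persist, and the conclusions stay outside $\cS$ because $\cS$ is closed under weakening. Thus only instances of bounded size need to be checked, and their correctness is a first-order statement about $T$.
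\end{proof}

\section{Decidability of local deduction over chains}\label{sec:chains}

Throughout this section $\cA$ is a structural class, for instance the class of all chains.

\begin{theorem}\label{th:main}
Local consequence in the class of all safe Kripke models over $\cA$ is decidable. The same holds for models with finitely many accessibility relations, each of them crisp or valued.
\end{theorem}

The theorem will follow from Proposition \ref{prop:main}, which deals with serial models. We begin by describing the tree and the rules.

A \termDef{node} is a sequence $\langle(q_1,\mu_1),\dots,(q_k,\mu_k)\rangle$, where $0\le k\le d$, the $q_1<\dots<q_k$ are rationals, and each $\mu_i\in\Sigma$ has the form $\Box\psi$ or $\Diamond\psi$. The $q_i$ are the \termDef{times} of the node, and $\mu_k$ is its \termDef{label}. The nodes form a tree under extension, on which the automorphisms of $\langle\Q,<\rangle$ act. Hence these act on letters and sequents too.

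The idea is that the children of $w$ with label $\mu$ approximate the value of $\mu$ at $w$, and that each one does so better than can be detected with earlier values. For a child $v$ of $w$ this is expressed as follows.
\begin{enumerate}
\item[(Late)] Suppose $v$ has label $\Box\psi$ and its last time exceeds all times in $x$. If $x\To\lt v\psi$ then $x\To\lt w{\Box\psi}$.\\
Suppose $v$ has label $\Diamond\psi$ and its last time exceeds all times in $x$ and $g$. If $x,\lt v\psi\To g$ then $x,\lt w{\Diamond\psi}\To g$.
\end{enumerate}

A set of nodes is \termDef{separated} if no two distinct non-empty initial segments of its members have the same last time. A sequent, or an instance of a rule, is separated if the set of its nodes is. Let $\cR$ consist of the \emph{separated} instances of (R1)--(R7), (C1)--(C3) and (Late). The tree, with its labels and the comparison of times, is interpretable in $\langle\Q,<\rangle$. So $\cR$ is tame.

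\begin{lemma}\label{lem:tomodel}
If some set satisfies $\cR$, then there is a countable serial countermodel over a complete chain in $\cA$.
\end{lemma}
\begin{proof}
Build a subtree $T$ by starting from the root and adding one node at each step, the $i$-th with last time $i$. Arrange that every node of length less than $d$ receives infinitely many children with each label. Then $T$ is separated, so all instances of the rules over $T$ hold. Since children with a given label occur arbitrarily late, (Late) implies (Lim) on $T$. Apply Lemma \ref{lem:rep}, and add a loop at each leaf. The loops do not change the values of $\Sigma$ at the root.
\end{proof}

In the other direction we extract indiscernibles, in the spirit of \cite{EhMo}.

\begin{lemma}\label{lem:inv}
If there is a serial countermodel over $\cA$, then there is a set $\cS$ that is invariant under the automorphisms of $\langle\Q,<\rangle$ and satisfies all instances, separated or not, of \textup{(R1)--(R7)}, \textup{(C1)--(C3)} and \textup{(Late)}.
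\end{lemma}
\begin{proof}
We assign a world $h(v)$ to each node whose times are natural numbers, by recursion on the last time. The root goes to the distinguished world. Let $v$ be a child of $w$ with last time $i$. Let $X_i$ be the finite set of products of at most $i$ values $e(h(u),\chi)$, where $\chi\in\Sigma$ and all times of $u$ are in $\{0,\dots,i-1\}$. Choose a successor $h(v)$ of $h(w)$ as follows.
\begin{itemize}
\item If $v$ has label $\Box\psi$, require $e(h(v),\psi)<a$ for all $a\in X_i$ such that $e(h(w),\Box\psi)<a$.
\item If $v$ has label $\Diamond\psi$, require $a\cdot e(h(v),\psi)>b$ for all $a,b\in X_i$ such that $a\cdot e(h(w),\Diamond\psi)>b$.
\end{itemize}
Each single requirement is met by some successor, because the algebra is a chain and products distribute over joins. Among finitely many such successors, one with the least (respectively, greatest) value of $\psi$ meets them all. If there are no requirements we use seriality.

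Fix a non-principal ultrafilter $U$ on $\N$, and write $Ui$ for ``for all $i$ in some member of $U$''. Consider a sequent whose times are among $q_1<\dots<q_k$. Put it in $\cS$ when
\[Ui_1\,Ui_2\cdots Ui_k:\quad\text{replacing each $q_j$ by $i_j$ gives a sequent true under $h$.}\]
Only tuples $i_1<\dots<i_k$ matter here, and listing additional unused times makes no difference. So $\cS$ is well defined and invariant.

The quantifier $Ui$ commutes with the Boolean connectives. Hence $\cS$ inherits (R1)--(R7) and (C1)--(C3) from truth under $h$. In an instance of (Late), the last time of $v$ is the greatest time $q_k$. By the choice of $h$, the substituted instance is correct as soon as $i_k$ exceeds the size of $x$. So (Late) holds too.
\end{proof}

We want to describe $\cS$ finitely. For variables with a single index, invariant monomial ideals are finitely generated up to symmetry, but this fails for two or more indices \cite{Co,HiSu}. Our letters have up to $d$ indices. Two further facts will restore finiteness: the letters are totally preordered, and only separated sequents matter.

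The first fact is used through a known statement of canonical Ramsey theory (compare \cite{NPRV}). We include a proof.

\begin{lemma}\label{lem:lex}
Let $\preceq$ be a total preorder on the increasing $k$-tuples of rationals that is invariant under the automorphisms of $\langle\Q,<\rangle$. Then there are distinct coordinates $p_1,\dots,p_r$, with $r\ge0$, and signs $\varepsilon_1,\dots,\varepsilon_r$, such that $s\preceq t$ iff $(\varepsilon_js_{p_j})_j\le(\varepsilon_jt_{p_j})_j$ lexicographically.
\end{lemma}
\begin{proof}
Call $s,t$ close if $\max(s_i,t_i)<\min(s_{i+1},t_{i+1})$ for all $i<k$. The orbit of a close pair is determined by the signs of the coordinates of $t-s$. Hence so is the way in which $s$ and $t$ compare. The segment between any two tuples can be divided into equal steps that are close pairs with the same signs. By transitivity, the comparison of any two tuples depends only on these signs.

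We thus get a total preorder $\sqsubseteq$ on $\Q^k$, by letting $u\sqsubseteq u'$ if $s+\delta u\preceq s+\delta u'$ for small $\delta>0$. It is invariant under translations and under multiplying one coordinate by a positive rational. Discard the coordinates whose unit vector is equivalent to $0$. Give the other unit vectors the signs that make them positive, and list them as $f_1\sqsupseteq\dots\sqsupseteq f_r$. Rescaling gives $\alpha f_i\sqsupseteq\beta f_j$ for all $i<j$ and all $\alpha,\beta>0$. So the sign of a vector is that of its first non-zero coefficient along $f_1,\dots,f_r$.
\end{proof}

We call $p_1,\dots,p_r$ the \emph{relevant} coordinates, listed from the most significant to the least.

\begin{lemma}\label{lem:bound}
Let $\cS$ be as in Lemma \ref{lem:inv}. There is $n\in\N$ such that every separated sequent in $\cS$ is a weakening of a sequent in $\cS$ of length at most $n$.
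\end{lemma}
\begin{proof}
Write $g\preceq g'$ if $(g\To g')\in\cS$. By (R1) and (C1) this is an invariant total preorder on letters. The \emph{kind} of a letter is what remains when its times are erased. There are finitely many kinds, and Lemma \ref{lem:lex} describes $\preceq$ on each of them.

Suppose the lemma fails. Then $\cS$ contains separated sequents $x_m\To g_m$ whose lengths tend to infinity, and which leave $\cS$ when any letter of $x_m$ is deleted.

\smallskip
\emph{Step 1: a limit sequent.} List the letters of kind $\kappa$ in $x_m$, with multiplicities, as $a^m_{\kappa,1}\preceq a^m_{\kappa,2}\preceq\cdots$. Passing to a subsequence, assume that for each $\kappa$ their number is constant or tends to infinity. We call $\kappa$ \emph{finite} or \emph{infinite} accordingly. The \emph{$N$-part} of the $m$-th sequent is the tuple formed by $g_m$ and the $a^m_{\kappa,i}$ with $i\le N$.

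Tuples of letters of a given length fall into finitely many orbits. By a diagonal argument we may assume that, for each $N$, the orbit of the $N$-part is eventually constant in $m$. Choose representatives of these orbits that extend one another. This gives a letter $g$ and, for each kind, a sequence
\[a_{\kappa,1}\preceq a_{\kappa,2}\preceq\cdots.\]
The set of all their nodes is separated, since each of its finite subsets is. Let $y_N$ be the multiset of the $a_{\kappa,i}$ with $i\le N$. For large $m$ the $N$-part omits some letter of $x_m$. So, by invariance,
\begin{equation}\label{eq:out}
(y_N\To g)\notin\cS\quad\text{for every }N.
\end{equation}

\smallskip
\emph{Step 2: keys.} Call an infinite kind \emph{still} if all relevant coordinates of $a_{\kappa,i}$ are eventually constant in $i$, and \emph{moving} otherwise. For a moving kind, take the most significant coordinate that is not eventually constant, and call its value $k_{\kappa,i}$ the \emph{key} of $a_{\kappa,i}$. The keys are eventually monotone, in the direction in which that coordinate increases $\preceq$. We call this the direction of $\kappa$.

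Choose $N_0$ so that all letters of finite kinds occur in $y_{N_0}$, and the constancy and monotonicity just described hold from $N_0$ on. For a moving kind let $I_\kappa$ be the convex hull in $\Q$ of $\{k_{\kappa,i}:i\ge N_0\}$. Its only endpoint is $k_{\kappa,N_0}$, and each rational is the key of only finitely many $a_{\kappa,i}$.

By increasing $N_0$ we may assume that $I_\kappa\cap I_\lambda=\emptyset$ whenever $\kappa$ moves up and $\lambda$ moves down. Indeed, either all keys of $\kappa$ from $N_0$ on lie below all those of $\lambda$, or from some point on they all lie above.

\smallskip
\emph{Step 3: the times to be fixed.} Let $B_0$ be the set of times in $y_{N_0}\To g$. Obtain $B_{j+1}$ from $B_j$ by adding all times of those $a_{\kappa,i}$, with $\kappa$ moving and $i\ge N_0$, whose key is in $B_j$. Each $B_j$ is finite.

Here we use separation. Each time that occurs in the limit is the last time of exactly one initial segment of its nodes, so we may identify the two. Then each $B_j$ is closed under non-empty initial segments. Consequently, a node added at some stage properly extends the key responsible for it. For $j\ge1$, a key responsible for a member of $B_{j+1}\setminus B_j$ lies in $B_j\setminus B_{j-1}$. By induction the members of $B_{j+1}\setminus B_j$ have length greater than $j+1$, so the process stops by stage $d$.

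We obtain a finite set $B\supseteq B_0$ such that, for $\kappa$ moving and $i\ge N_0$,
\begin{equation}\label{eq:closed}
\text{if }k_{\kappa,i}\in B\text{, then all times of }a_{\kappa,i}\text{ are in }B.
\end{equation}
Choose $N\ge N_0$ such that, for each moving $\kappa$, the convex hull of $\{k_{\kappa,i}:i\ge N\}$ is disjoint from $B$.

\smallskip
\emph{Step 4: moving the other times.} Applying an automorphism to $x_m\To g_m$ for a large $m$, we get a sequent $x\To g$ in $\cS$ whose letters $b_{\kappa,1}\preceq b_{\kappa,2}\preceq\cdots$ satisfy $b_{\kappa,i}=a_{\kappa,i}$ for $i\le N$. Let $K\ge N$ be at least the size of $x$.

For a moving kind, $I_\kappa\setminus B$ is a finite union of convex sets without endpoints, each isomorphic to $\Q$. The keys $k_{\kappa,N}$ and $k_{\kappa,K}$ lie in the same one. Using a translation on each of these sets, we get an automorphism $\theta_\kappa$ of $\langle\Q,<\rangle$ that
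\begin{itemize}
\item fixes every point outside $I_\kappa\setminus B$,
\item moves every point of $I_\kappa\setminus B$ strictly in the direction of $\kappa$, and
\item sends $k_{\kappa,N}$ strictly beyond $k_{\kappa,K}$.
\end{itemize}
Let $\theta$ be the composition of the $\theta_\kappa$, in any order. It fixes $B$ pointwise, so $\theta g=g$. Kinds with opposite directions have disjoint intervals, so $\theta$ moves each point of $I_\kappa$ in the direction of $\kappa$, at least as far as $\theta_\kappa$ does.

We claim that $a_{\kappa,i}\preceq\theta b_{\kappa,i}$ for every letter $b_{\kappa,i}$ of $x$.
\begin{itemize}
\item If $i\le N_0$, then $\theta$ fixes $b_{\kappa,i}=a_{\kappa,i}$.
\item Let $N_0<i\le N$, so that $b_{\kappa,i}=a_{\kappa,i}$. If $\kappa$ is still, $\theta$ fixes all relevant coordinates. If $\kappa$ is moving and the key is in $B$, then $\theta$ fixes the letter by \eqref{eq:closed}. Otherwise $\theta$ fixes the coordinates more significant than the key, which lie in $B_0$, and moves the key strictly in the direction of $\kappa$.
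\item Let $i>N$. We have $a_{\kappa,K}\preceq\theta a_{\kappa,N}$, because the relevant coordinates agree if $\kappa$ is still, and by the choice of $\theta_\kappa$ if it is moving. Hence
\[a_{\kappa,i}\preceq a_{\kappa,K}\preceq\theta a_{\kappa,N}=\theta b_{\kappa,N}\preceq\theta b_{\kappa,i}.\]
\end{itemize}
By invariance, $\theta x\To g$ is in $\cS$. By the claim and cut we may replace each $\theta b_{\kappa,i}$ by $a_{\kappa,i}$. Weakening then puts $y_K\To g$ in $\cS$, which contradicts \eqref{eq:out}.
\end{proof}

\begin{proposition}\label{prop:main}
The following are equivalent:
\begin{enumerate}
\item there is a serial countermodel over $\cA$;
\item some finitely presented set satisfies $\cR$;
\item some set satisfies $\cR$;
\item there is a countable serial countermodel over a complete chain in $\cA$.
\end{enumerate}
Moreover, it is decidable whether they hold.
\end{proposition}
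\begin{proof}
Assume (1), and take $\cS$ and $n$ from Lemmas \ref{lem:inv} and \ref{lem:bound}. The sequents in $\cS$ of length at most $n$ form a finite union of orbits, and hence a definable set. Its closure under weakening has the same separated members as $\cS$, so it satisfies $\cR$. This gives (2). Lemma \ref{lem:tomodel} shows that (3) implies (4), and the remaining implications are trivial. By Lemma \ref{lem:semi}, both (2) and the negation of (3) are semi-decidable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider a consequence problem of modal depth at most $d$, in a language with relations $R_1,\dots,R_l$. Take new variables $r_1,\dots,r_l$, and recursively translate $\Box_i\psi$ as $\Box(r_i\to\psi)$ and $\Diamond_i\psi$ as $\Diamond(r_i\cdot\psi)$. If $R_i$ is to be crisp, add the premises $\Box^k(r_i\vee\neg r_i)$ for $1\le k\le d$.

A countermodel on $W$ for the original problem yields a serial one on $W\times W$ for the translation. Let $(w,v)$ see all pairs $(v,v')$. At $(w,v)$ give $r_i$ the value $R_i(w,v)$, and give the old variables their values at $v$. Each translated formula then has at $(w,v)$ the value that the original has at $v$.

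Conversely, if the translation has a serial countermodel, Proposition \ref{prop:main} gives one over a complete chain. For a valued relation put $R_i(w,v)=e(v,r_i)$ if $Rwv$, and $0$ otherwise. For a crisp one let $R_iwv$ hold if $Rwv$ and $e(v,r_i)=1$. In a chain, $a\vee\neg a=1$ only for $a\in\{0,1\}$. So, by induction, a formula of modal depth at most $d-k$ agrees with its translation at every world reachable in $k$ steps from the distinguished one. We get a safe countermodel for the original problem, and the theorem follows from Proposition \ref{prop:main}.
\end{proof}

The theorem remains true when the language includes the projection $\Delta$, where $\Delta1=1$ and $\Delta a=0$ for $a<1$. It suffices to add the rules ``if $\To\lt w\psi$ then $\To\lt w{\Delta\psi}$'' and ``$\To\lt w\psi$ or $\lt w{\Delta\psi}\To\lt w0$''. They hold under every $h$, and they supply the new case of the induction in Lemma \ref{lem:rep}.

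\begin{corollary}
Local consequence over all left-continuous t-norms is decidable, for crisp and for valued accessibility.
\end{corollary}
\begin{proof}
Montagna and Ono \cite{MoOn} proved that every non-trivial countable chain embeds into the algebra of a left-continuous t-norm, by a map preserving all existing infima and suprema. The countermodels constructed above have countably many worlds. So the values of all formulas and accessibility degrees generate a countable subalgebra, over which the model is still safe. Applying the embedding, we see that the consequence relation is that of all chains.
\end{proof}

In the terminology of description logics, this decides concept subsumption and satisfiability in fuzzy $\mathcal{ALC}$ without terminological axioms, over the class of all left-continuous t-norms and with no restriction to witnessed models. The proof also gives a substitute for the missing finite model property.

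\begin{corollary}
A local consequence that fails over $\cA$ fails over a complete $n$-contractive chain in $\cA$, for some $n$.
\end{corollary}
\begin{proof}
With $n$ as in Lemma \ref{lem:bound}, the set $\cS$ satisfies the separated instances of (C2) for the clause ``$x^{n+1}\le z$ implies $x^n\le z$''. Add this clause to the definition of $\cA$ before applying Lemma \ref{lem:tomodel}.
\end{proof}

\section{Modal logics over all $\FL$-algebras}\label{sec:all}

Without linearity, an infimum need not be approached along a single sequence of successors, so Lemma \ref{lem:inv} is not available. On the other hand, (R1)--(R7) have no disjunctive conclusions. This lets us use all maps into a countermodel at once, and then appeal to Kruskal's theorem. That theorem has also been applied to transitive intuitionistic modal logic \cite{Pi}.

\begin{theorem}\label{th:all}
Local consequence over the class of all $\FL$-algebras is decidable for each of the following classes of frames: all frames, serial transitive frames, and reflexive transitive frames.
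\end{theorem}

The third case reduces to the second, by translating $\Box\psi$ as $\psi\wedge\Box\psi$ and $\Diamond\psi$ as $\psi\vee\Diamond\psi$. We treat the first two together, with the following trees.

\emph{All frames.} All worlds have the same $0$-type, and the $(k+1)$-type of a world is the set of $k$-types of its successors. There are finitely many $d$-types $\tau$, and we use one tree for each. Its root has label $(d,\tau)$. A node with label $(k+1,\sigma)$ has countably infinitely many children with label $(k,\rho)$ for each $\rho\in\sigma$, and no others. The relation $R$ is the child relation.

\emph{Serial transitive frames.} The tree is $\N^{<\omega}$, all nodes have the same label, and $R$ is the proper descendant relation.

These labelled trees, with the descendant relation, have decidable theories by Rabin's theorem \cite{Ra}. Let $\cR'$ consist of (R1)--(R7) and the following rule. It is a tame list.
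\begin{enumerate}
\item[(Fresh)] Let $v_1,\dots,v_r$ be children of $w$, one for each label that occurs among its children, such that no $v_j$ and no descendant of a $v_j$ occurs in $x$ or $g$. If $x\To\lt{v_j}\psi$ for all $j$, then $x\To\lt w{\Box\psi}$. If $x,\lt{v_j}\psi\To g$ for all $j$, then $x,\lt w{\Diamond\psi}\To g$.
\end{enumerate}

\begin{lemma}\label{lem:kruskal}
If there is a countermodel on a frame of the given class, then some finitely presented set satisfies $\cR'$ over one of the corresponding trees.
\end{lemma}
\begin{proof}
In the first case take the tree $T$ for the $d$-type of the distinguished world. Consider maps into the countermodel that are defined on a set of nodes containing the root and closed under ancestors. Call such a map \emph{admissible} if it sends the root to the distinguished world and preserves $R$. In the first case we also require that nodes with label $(k,\sigma)$ go to worlds of $k$-type $\sigma$. Every admissible map extends to one on $T$, by the definition of types or by seriality and transitivity.

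Let $\cS$ be the set of sequents true under all admissible maps on $T$. It satisfies (R1)--(R7). For (Fresh), let $h$ be admissible and let $u$ be any successor of $h(w)$. For a suitable $j$ we can redefine $h$ on $v_j$ and its descendants so that it stays admissible and sends $v_j$ to $u$. The values of $x$ and $g$ do not change. Thus the premises give the required inequality for every successor $u$, and we pass to the infimum or the supremum.

To each sequent associate the finite tree formed by its nodes and their ancestors. Decorate each node with two items. The first records its label, whether it is the root, and the succedent formula if that sits at this node. The second is the multiset of antecedent formulas at the node. Compare first items by equality and second items by inclusion. By Dickson's lemma this is a well-quasi-order.

Write $s\sqsubseteq s'$ if there is an injection from the tree of $s$ to the tree of $s'$ that preserves the proper descendant relation and sends each node to one with a greater or equal decoration. By Kruskal's theorem for trees labelled in a well-quasi-order \cite{Kr}, $\sqsubseteq$ is a well-quasi-order.

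Composing such an injection with an admissible map gives an admissible map. Hence $\cS$ is upward closed under $\sqsubseteq$, and so it is the upward closure of finitely many sequents $s_1,\dots,s_k$. If $s_i\sqsubseteq s'$, then $s'$ is a weakening of the image $s''$ of $s_i$, and still $s_i\sqsubseteq s''$. The sequents $s''\sqsupseteq s_i$ of the same length as $s_i$ form a definable set. So $\cS$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Children as in (Fresh) can always be found, so (Fresh) implies (Lim). By Lemma \ref{lem:rep}, any set satisfying $\cR'$ gives a safe countermodel on a frame of the class. Together with Lemma \ref{lem:kruskal}, this shows that three conditions are equivalent: the consequence fails; some set satisfies $\cR'$ over one of the finitely many trees; some finitely presented set does. Now apply Lemma \ref{lem:semi}.
\end{proof}

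\section{The presence of transitivity}\label{sec:trans}

It remains to prove the negative entries in the table of the introduction. Let $\mathcal N$ be the class of finite non-trivial $\FL$-algebras in which $a^3=0$ for every $a<1$. Its members are $3$-contractive.

\begin{theorem}\label{th:undec}
Local consequence over transitive frames is undecidable for
\begin{enumerate}
\item every class of chains that contains the chains in $\mathcal N$;
\item every class of $\FL$-algebras that contains $\mathcal N$.
\end{enumerate}
The same holds over finite transitive frames and, in case (1), over serial transitive frames.
\end{theorem}

The reason is that monotone functions can be represented by terms in these algebras.

\begin{lemma}\label{lem:alg}
Let $J$ be a finite linear order, and let $f_1,\dots,f_r\colon J\to J$ be monotone maps, each pointwise above or pointwise below the identity. There are a chain $\alg A\in\mathcal N$ and an algebra $\alg A'\in\mathcal N$, each containing $J$ as a subchain and having elements $c_j,c_j'$ such that
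\[(x\to c_j)\to c_j'=f_j(x)\qquad\text{for all }x\in J.\]
Moreover, write $x^*=x\to c_1'$. Then in $\alg A'$ we have $x\cdot x^*\not\le(a\cdot y^*)\vee(y'\cdot b^*)$ for all $a,x,b,y,y'\in J$ with $a<x<b$.
\end{lemma}
\begin{proof}
Let $K$ be $J$ followed by $r$ reversed copies $\{x^{(j)}:x\in J\}$, in the order $j=1,\dots,r$. Let $L$ be a family of symmetric down-sets of $K\times K$ that is closed under intersections and contains $\emptyset$ and $K\times K$. Order $L$ by inclusion, place $K$ above it, and add a top element $1$, which is the unit. For $a,b\in K$ let $ab$ be the least member of $L$ containing $(a,b)$. All other products of elements below $1$ are $0=\emptyset$.

The product is commutative and monotone. It is associative because any product of three elements below $1$ is $0$. For $a<1$ the set $\{x:ax\le c\}$ contains $L$, so it has a greatest element. We have therefore defined a member of $\mathcal N$.

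Let $c_j$ and $c_j'$ be the symmetric down-sets generated by $\{(x,f_j(x)^{(j)}):x\in J\}$ and by $\{(x,x^{(j)}):x\in J\}$, respectively. If they belong to $L$, then $x\to c_j=f_j(x)^{(j)}$ and $x^{(j)}\to c_j'=x$ for $x\in J$. This gives the displayed equation. By the hypothesis on the $f_j$, all these down-sets are comparable. With $\emptyset$ and $K\times K$ they form the family $L$ for $\alg A$.

For $\alg A'$ take all symmetric down-sets, so that joins in $L$ are unions. We have $x^*=x^{(1)}$. The pair $(x,x^{(1)})$ belongs to $x\cdot x^*$. It does not belong to $a\cdot y^*$ because $a<x$, nor to $y'\cdot b^*$ because $b^{(1)}<x^{(1)}$.
\end{proof}

We will use Boolean combinations of inequalities as premises. To turn one into a formula, put it in negation normal form. Then replace $\alpha\le\beta$ by $\alpha\to\beta$, its negation by $\neg((\alpha\to\beta)^3)$, and ``and'', ``or'' by $\wedge,\vee$. In a member of $\mathcal N$, a true condition gives a formula with value $1$. In a non-trivial algebra where $1$ is join-irreducible, value $1$ implies that the condition is true. This covers the non-trivial chains. Every non-trivial $\FL$-algebra has a quotient of this sort, for instance any subdirectly irreducible one \cite{GJKO}.

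Let $M$ be a deterministic two-counter machine that starts in a non-final state with empty counters, and has two final states, accept and reject. Each step increments a counter, or tests one and decrements it if it is not zero. Since these machines simulate Turing machines \cite{Mi}, no decidable set contains all the accepting machines and none of the rejecting ones.

We use terms of the form $(x\to c)\to c'$, each with its own two variables $c,c'$. They are $s_0$, $E$, a term $Q_\ell$ for each state $\ell$, and four \emph{counting terms} $I_1,D_1,I_2,D_2$, meant to count the increments and decrements of the counters. Put $s(x)=x\vee s_0(x)$. All these terms are monotone in $x$ in every algebra. Define the following conditions.
\begin{itemize}
\item ``The state at $x$ is $\ell$'' means that $Q_\ell(x)\ne x$, and $Q_{\ell'}(x)=x$ for all $\ell'\neq\ell$. We write $\mathrm{Rej}(x)$ when $\ell$ is the rejecting state.
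\item $\mathrm{Init}$ says that the state at $z$ is the initial one, and $F(z)=z$ for each counting term $F$.
\item $\mathrm{Step}(x)$ says that either $\mathrm{Rej}(x)$, or all of the following hold. The state at $x$ is a non-final one and $x<s(x)$. The state at $s(x)$ is the one prescribed by $M$, where counter $j$ is taken to be zero iff $I_j(x)=D_j(x)$. Finally, $F(s(x))=s(F(x))$ for the counting term of the operation performed, if any, and $F(s(x))=F(x)$ for the others.
\end{itemize}

Put $z_t=s^t(z)$. Suppose that $M$ runs for at least $t$ steps, and that $\mathrm{Init}$ and $\mathrm{Step}(z_0),\dots,\mathrm{Step}(z_{t-1})$ hold in some algebra. Then an induction shows:
\begin{enumerate}
\item[$(*)$] $z_0<\dots<z_t$; the state at $z_t$ is the state of $M$ at time $t$; and $F(z_t)=z_i$, where $i$ is the number of operations counted by $F$ in the first $t$ steps.
\end{enumerate}

If $M$ rejects at time $H$, the \emph{intended interpretation} is obtained from Lemma \ref{lem:alg} with $J=\{2,3,\dots,2H+5\}$ and $z=2$. Time $t$ is represented by $2t+2$, and the machine is idle after time $H$. Let $s_0(x)=\min(x+2,2H+5)$ and $E(x)=2\lfloor x/2\rfloor$. For $x\in\{2t+2,2t+3\}$ let $F(x)=2i+2$, with $i$ as in $(*)$. Let $Q_\ell(x)=x+1$ if $x=2t+2$ and the state at time $t$ is $\ell$, and $Q_\ell(x)=x$ otherwise. These maps satisfy the hypotheses of the lemma, and they make $\mathrm{Init}$ and $\mathrm{Step}(2t+2)$ true for all $t\le H$.

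\begin{proof}[Proof of Theorem \ref{th:undec}]
In each case we compute from $M$ a set of premises with two properties. If $M$ accepts, they have $0$ as a local consequence. If $M$ rejects, they hold at a world of a finite model over an algebra from Lemma \ref{lem:alg}. This suffices, by inseparability.

The \emph{parameters} are $z$, two more variables $b,m$, and the variables $c,c'$ of the terms. Both sets of premises contain $\mathrm{Init}$, and $p\leftrightarrow\Box p$ and $p\leftrightarrow\Diamond p$ for each parameter $p$. If they hold at a world $u$, each parameter has the same value at $u$ and at all its successors.

\smallskip
(1) Take new variables $v,y$, and add the premises $v\leftrightarrow z$, $\vartheta$ and $\Box\vartheta$. Here $\vartheta$ is the conjunction of $\mathrm{Step}(v)$, $E(v)=v$ and
\[\mathrm{Rej}(v)\quad\text{or}\quad\big(\Box v=s(v)<y\ \text{ and }\ E(y)\le s(v)\big).\]

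Suppose that $M$ accepts at time $H$, and that the premises hold at $u$ in a transitive model over a non-trivial chain. We show by induction that, for each $t\le H$, $v$ takes the value $z_t$ at $u$ or at a successor of $u$. This is clear for $t=0$. Let $w$ be such a world for $t<H$. By $(*)$, $\mathrm{Rej}(z_t)$ fails, so $e(w,\Box v)=z_{t+1}<e(w,y)$. Since the algebra is a chain, some successor $w'$ of $w$ has $z_{t+1}\le e(w',v)<e(w,y)$. By transitivity $\vartheta$ holds at $w'$, and so
\[e(w',v)=E(e(w',v))\le E(e(w,y))\le z_{t+1}.\]
This completes the induction. Thus $\mathrm{Step}(z_H)$ holds. That is impossible, because by $(*)$ the state at $z_H$ is the accepting one.

If $M$ rejects at time $H$, use the intended interpretation in $\alg A$ and the worlds $0,\dots,H$ ordered by $<$. Put $v=2t+2$ and $y=2t+5$ at world $t$. The premises hold at world $0$. They still hold if a loop is added at $H$, which makes the frame serial.

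\smallskip
(2) Let $x^*$ be the antitone term $x\to c'$, where $c'$ is the second variable of $s_0$. Add the premises $\Diamond\Box0$ and $b\leftrightarrow\Diamond(v\cdot v^*)$, together with $\Box\vartheta$ for each $\vartheta$ in the list
\begin{gather*}
z\to v,\qquad v\to m,\qquad\Box0\to(v\leftrightarrow z),\qquad\Diamond1\to(v\leftrightarrow s(\Diamond v)),\qquad\mathrm{Step}(v),\\
\mathrm{Rej}(v)\quad\text{or}\quad b\not\le(v\cdot z^*)\vee(m\cdot s(s(v))^*).
\end{gather*}

Suppose that $M$ accepts at time $H$, and that the premises hold at $u$ in a transitive model over a non-trivial algebra $\alg B$. Fix a non-trivial quotient $\overline{\alg B}$ in which $1$ is join-irreducible. Let $V$ be the set of successors of $u$; it is closed under $R$. The \emph{depth} of a world is the supremum of the lengths of the paths starting at it. We have $z_0\le z_1\le\cdots$ in $\alg B$. By induction on $t$, the value of $v$ is at least $z_t$ at each world of $V$ of depth at least $t$, and is exactly $z_t$ at each world of $V$ of depth $t$.

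We show that $V$ contains a world of each depth $t\le H$. For $t=0$ this follows from $\Diamond\Box0$. Assume it for all depths up to some $t<H$. Then $(*)$ applies in $\overline{\alg B}$, so $\mathrm{Rej}(z_t)$ fails there. Hence in $\overline{\alg B}$, and therefore in $\alg B$,
\[b\not\le(z_t\cdot z^*)\vee(m\cdot z_{t+2}^*).\]
If no world of $V$ had depth $t+1$, each would satisfy $z\le v\le z_t$ or $z_{t+2}\le v\le m$. Its value of $v\cdot v^*$ would then lie below the right-hand side, and so would the supremum $b$ of these values. This contradiction completes the induction. So $\mathrm{Step}(z_H)$ holds in $\overline{\alg B}$, which is again impossible.

If $M$ rejects at time $H$, use the intended interpretation in $\alg A'$, with $f_1=s_0$. Take worlds $0,\dots,H$, where $t$ sees the smaller numbers, and a world $u$ that sees all of them. Put $v=2t+2$ at world $t$, let $m=2H+5$, and let $b$ be the join of the values of $v\cdot v^*$ at $0,\dots,H$. The last condition in the list holds at $H$ by $\mathrm{Rej}$, and at each $t<H$ by the last claim of Lemma \ref{lem:alg}. The other premises are immediate.
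\end{proof}

\section{Conclusions and Future work}

The minimal local modal logics of all $\FL$-chains and of all $\FL$-algebras are decidable. For chains this is so although neither finite nor witnessed models suffice, and it remains so for every structural class. Transitivity destroys decidability in both cases, for different reasons. In a chain, the premises can force an infimum to be attained at a successor. In an arbitrary algebra, our reduction computes upwards from the worlds without successors, and Theorem \ref{th:all} shows that such worlds cannot be dispensed with.

Our procedures come with no complexity bound, since Lemma \ref{lem:bound} is proved by contradiction. It would be interesting to know whether the minimal modal logic over MTL is elementary. The method also leaves out classes that are not structural, such as the cancellative MTL-chains, and it uses weakening in an essential way, so it does not apply to uninorms. Finally, Theorem \ref{th:undec} says nothing about transitive frames over the $2$-contractive chains.

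\begin{thebibliography}{99}

\bibitem{Av} A.~Avron. Hypersequents, logical consequence and intermediate logics for concurrency. \emph{Ann. Math. Artif. Intell.}, 4:225--248, 1991.

\bibitem{BvA} W.~J. Blok and C.~J. van Alten. The finite embeddability property for residuated lattices, pocrims and BCK-algebras. \emph{Algebra Universalis}, 48:253--271, 2002.

\bibitem{BDP} S.~Borgwardt, F.~Distel, and R.~Pe\~naloza. The limits of decidability in fuzzy description logics with general concept inclusions. \emph{Artificial Intelligence}, 218:23--55, 2015.

\bibitem{BEGR} F.~Bou, F.~Esteva, L.~Godo, and R.~Rodr\'iguez. On the minimum many-valued modal logic over a finite residuated lattice. \emph{J. Logic Comput.}, 21(5):739--790, 2011.

\bibitem{CMRR} X.~Caicedo, G.~Metcalfe, R.~Rodr\'iguez, and J.~Rogger. Decidability of order-based modal logics. \emph{J. Comput. System Sci.}, 88:53--74, 2017.

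\bibitem{CaRo} X.~Caicedo and R.~Rodr\'iguez. Standard G\"odel modal logics. \emph{Studia Logica}, 94(2):189--214, 2010.

\bibitem{CEB} M.~Cerami, F.~Esteva, and F.~Bou. Decidability of a description logic over infinite-valued product logic. In \emph{Proc. KR 2010}, pages 203--213. AAAI Press, 2010.

\bibitem{CGT} A.~Ciabattoni, N.~Galatos, and K.~Terui. Algebraic proof theory: hypersequents and hypercompletions. \emph{Ann. Pure Appl. Logic}, 168:693--737, 2017.

\bibitem{CMM} A.~Ciabattoni, G.~Metcalfe, and F.~Montagna. Algebraic and proof-theoretic characterizations of truth stressers for MTL and its extensions. \emph{Fuzzy Sets and Systems}, 161:369--389, 2010.

\bibitem{Co} D.~E. Cohen. On the laws of a metabelian variety. \emph{J. Algebra}, 5:267--273, 1967.

\bibitem{EhMo} A.~Ehrenfeucht and A.~Mostowski. Models of axiomatic theories admitting automorphisms. \emph{Fund. Math.}, 43:50--68, 1956.

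\bibitem{EsGo} F.~Esteva and L.~Godo. Monoidal t-norm based logic: towards a logic for left-continuous t-norms. \emph{Fuzzy Sets and Systems}, 124:271--288, 2001.

\bibitem{Fi} M.~Fitting. Many-valued modal logics, II. \emph{Fundamenta Informaticae}, 17:55--73, 1992.

\bibitem{GaJi} N.~Galatos and P.~Jipsen. Residuated frames with applications to decidability. \emph{Trans. Amer. Math. Soc.}, 365:1219--1249, 2013.

\bibitem{GJKO} N.~Galatos, P.~Jipsen, T.~Kowalski, and H.~Ono. \emph{Residuated Lattices: an algebraic glimpse at substructural logics}. Elsevier, 2007.

\bibitem{Ha98} P.~H\'ajek. \emph{Metamathematics of Fuzzy Logic}. Kluwer, 1998.

\bibitem{Ha05} P.~H\'ajek. Making fuzzy description logic more general. \emph{Fuzzy Sets and Systems}, 154(1):1--15, 2005.

\bibitem{HaTe} G.~Hansoul and B.~Teheux. Extending \L ukasiewicz logics with a modality: algebraic approach to relational semantics. \emph{Studia Logica}, 101(3):505--545, 2013.

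\bibitem{HiSu} C.~J. Hillar and S.~Sullivant. Finite Gr\"obner bases in infinite dimensional polynomial rings and applications. \emph{Adv. Math.}, 229:1--25, 2012.

\bibitem{Ko} Y.~Komori. Predicate logics without the structure rules. \emph{Studia Logica}, 45:393--404, 1986.

\bibitem{Kr} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.}, 95:210--225, 1960.

\bibitem{Mi} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{MoOn} F.~Montagna and H.~Ono. Kripke semantics, undecidability and standard completeness for Esteva and Godo's logic MTL$\forall$. \emph{Studia Logica}, 71:227--245, 2002.

\bibitem{NPRV} J.~Ne\v{s}et\v{r}il, H.~J. Pr\"omel, V.~R\"odl, and B.~Voigt. Canonizing ordering theorems for Hales Jewett structures. \emph{J. Combin. Theory Ser. A}, 40:394--408, 1985.

\bibitem{Pi} M.~Piazza. A Kruskal decision procedure for intuitionistic modal logic IK4. arXiv:2608.10283, 2026.

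\bibitem{Ra} M.~O. Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem{St} U.~Straccia. Reasoning within fuzzy description logics. \emph{J. Artificial Intelligence Res.}, 14:137--166, 2001.

\bibitem{Vi21} A.~Vidal. On transitive modal many-valued logics. \emph{Fuzzy Sets and Systems}, 407:97--114, 2021. arXiv:1904.01407.

\bibitem{Vi22} A.~Vidal. Undecidability and non-axiomatizability of modal many-valued logics. \emph{J. Symbolic Logic}, 87(4):1576--1605, 2022.

\bibitem{Vi23} A.~Vidal. On the local modal product logic: standard completeness and decidability. Preprint, 2023.

\bibitem{VEG} A.~Vidal, F.~Esteva, and L.~Godo. On modal extensions of product fuzzy logic. \emph{J. Logic Comput.}, 27(1):299--336, 2017.

\end{thebibliography}

\end{document}
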